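\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{char}

\title[Betti numbers of $n+1$ powers of general linear forms]
{Betti numbers of $n+1$ arbitrary powers of general linear forms,
and first syzygies of $n+1$ general forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give closed formulas for all graded Betti numbers of an ideal generated by
$n+1$ powers of general linear forms in $n$ variables, and of the Gorenstein
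ideals linked to it by $n$ of its generators. The exponents are arbitrary. In the
parity where the Hilbert function does not suffice, the answer for general $n$
was known only when one of the generators is a square. We also determine the first
syzygies and the socle of $n+1$ general forms of any degrees in $n\ge4$
variables. This completes the determination of the Betti numbers of five
general forms in four variables.
\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$, $N=n+1$ and $[N]=\{1,\dots,N\}$. Over a field $\kk$, put
\[
S=\kk[x_1,\dots,x_N],\quad \ell=x_1+\dots+x_N,\quad Q=S/(\ell),\quad
R=Q/(x_1^{d_1},\dots,x_N^{d_N}).
\]
The ring $Q$ is a polynomial ring in $n$ variables, with homogeneous maximal
ideal $\mm$. All Betti numbers are taken over $Q$. Since $n+1$ general linear
forms in $n$ variables can be rescaled to have sum zero, $R$ is the quotient by
$n+1$ powers of general linear forms. Set
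\[
a_j=d_j-1,\qquad a_J=\sum_{j\in J}a_j\quad(J\subseteq[N]),\qquad
s=a_{[N]},\qquad m=\lfloor s/2\rfloor .
\]
Throughout we assume
\begin{equation}\label{standing}
1\le a_j<s/2\ \text{ for all }j,\qquad\text{and}\qquad
\ch\kk=0\ \text{ or }\ \ch\kk>\lceil s/2\rceil .
\end{equation}
The first condition excludes only degenerate cases. A linear generator removes a
variable, and if $a_j\ge s/2$ then $R$ is a complete intersection.

Define integers $b_r$, $\kappa_{i,r}$, $c_i$ and a polynomial $h(t)$ by
\begin{gather*}
\sum_r b_rt^r=\prod_{j=1}^N(1+t+\dots+t^{a_j}),\qquad
h(t)=\sum_{r=0}^m(b_r-b_{r-1})t^r,\\
\kappa_{i,r}=\#\{J\subseteq[N]:|J|=i,\ a_J=r\},\\
\sum_i(-1)^ic_it^{m+i}=(1-t)^nh(t)-\sum_{J:\,a_J<m}(-1)^{|J|}t^{a_J+|J|}.
\end{gather*}

\subsection*{Previous results}
The Hilbert series of $R$ is $h(t)$, and all but the last two rows of its Betti
table are those of the Koszul complex \cite{St,Wa,PR}:
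\begin{equation}\label{shape}
\beta_{i,i+r}=\kappa_{i,r}\quad(r\le m-2),\qquad \beta_{i,i+r}=0\quad(r>m).
\end{equation}
We write the two remaining rows as
\[
\beta_{i,i+m-1}=\kappa_{i,m-1}+u_i,\qquad \beta_{i,i+m}=v_i .
\]
The Hilbert series gives only
\begin{equation}\label{euler}
v_i-u_{i+1}=c_i .
\end{equation}
We reprove these facts under \eqref{standing} in Section~\ref{s:koszul}. They also hold
for $n+1$ general forms of degrees $d_j$.

If $s$ is odd, then $u_i=0$ and the table is known, by work of Migliore,
Mir\'o-Roig and Nagel \cite{MM,MMN} and of Pardue and Richert \cite{PR}; see
\cite[\S2]{Dan}. For even $s$, the best results we know of are the following.
\begin{itemize}
\item Diethorn, G\"unt\"urk\"un, Hardesty, Mete, \c Sega, Sobieska and Veliche
\cite{D1} found the Betti numbers of $R$ and of its Gorenstein link when
\emph{all} $d_j=2$, in characteristic $0$ or $>n$.
\item Dannetun \cite{Dan} found the Betti numbers of $R$ when \emph{some} $d_j=2$,
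in characteristic $0$, and showed that $R$ is then level. He also treated the links
by complete intersections having a square among their generators.
\item For general forms of degrees $d_1\le\dots\le d_N$, Migliore and Mir\'o-Roig
\cite{MM} found the Betti numbers for $n=3$, for $n=4$ if
$d_2+d_3+d_4<d_1+d_5+4$, and for even $n\ge6$ under a similar inequality and a
largeness condition. A further case in four variables, involving a quadric, is in
\cite{MMN}. For arbitrary $n$, levelness was proved for quadrics in \cite{D2}, and when
one form is a quadric in \cite{Dan}.
\end{itemize}

\subsection*{New results}
Let $s=2m$. We distinguish three types, and number the exponents accordingly.
\begin{itemize}
\item Type I: some $d_j$ is even. Then $d_1$ is the \emph{smallest even} exponent.
\item Type II: all $d_j$ are odd and $m$ is even. Then $d_1$ is the \emph{largest} exponent.
\item Type III: all $d_j$ are odd and $m$ is odd. Then $d_1$ is the \emph{largest} exponent.
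\end{itemize}
For a set $Z$ of integers let
$\nu_i(Z)=\#\{J\subseteq\{2,\dots,N\}:|J|=i,\ m-a_J\in Z\}$, and put
\[
\varepsilon_i=\begin{cases}
\nu_{i-1}(\{1,3,\dots,a_1\})-\nu_{i-2}(\{2,4,\dots,a_1-1\})&\text{in type I},\\
\nu_i(\mathbb Z_{\le0})-\nu_{i-3}(\mathbb Z_{>a_1})&\text{in type II},\\
\nu_{i-2}(\mathbb Z_{>a_1})-\nu_{i-1}(\mathbb Z_{\le0})&\text{in type III}.
\end{cases}
\]

\begin{thm}\label{A}
If $s=2m$, the Betti numbers of $R$ satisfy $v_i-u_{i-1}=\varepsilon_i$ for all $i$.
Consequently the whole Betti table of $R$ is given by \eqref{shape} and
\[
u_i=\sum_{k\ge0}\bigl(c_{i+1+2k}-\varepsilon_{i+1+2k}\bigr),\qquad v_i=c_i+u_{i+1}.
\]
\end{thm}

Thus the Betti numbers of $R$ are now known for all exponents. For $n$ odd and all
$d_j=2$, the theorem also shows that the table in \cite[Theorem~A]{D1} holds in every
characteristic $p>(n+1)/2$. This bound is sharp. If $0<p\le(n+1)/2$, then
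$\ell^{p-1}\ne0=\ell^p$ modulo the squares, so $\dim R_p>b_p-b_{p-1}$.

In contrast with the cases in \cite{D1,Dan}, the ring $R$ need not be level.

\begin{cor}\label{B}
If $s=2m$, the socle of $R$ is the sum of $R_m\ne0$ and a subspace of $R_{m-1}$ of dimension
\[
\begin{cases}
\#\{j\ge2: a_1+a_j-m\text{ is positive and even}\}&\text{in type I},\\
\#\{(j,k):2\le j<k,\ a_j+a_k>m\}&\text{in type II},\\
1&\text{in type III}.
\end{cases}
\]
\end{cor}

Next fix $l\in[N]$. Let $P=Q/(x_j^{d_j}:j\ne l)$, and let $A=P/(0:_Px_l^{d_l})$ be the
linked Gorenstein algebra. If $s$ is even and several indices could be numbered $1$,
we arrange $l\neq1$ in type I, and $l=1$ in types II and III, whenever this is possible.
Let $\kappa'_{i,r}$ be the number of $J\subseteq[N]\setminus\{l\}$ with $|J|=i$ and $a_J=r$.
Put $\rho_{i,r}=\kappa'_{i,r}$ if $2r<s$, and $\rho_{i,r}=0$ if $2r>s$. If $2r=s$, let
$\rho_{i,r}$ count only those $J$ with $1\in J$ (type I), or with $1\notin J$ (types II, III).

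\begin{thm}\label{C}
For all $i$ and $r$,
\[
\beta_{i,\,i+r-d_l}(A)=\beta_{i+1,\,i+r}(R)-\rho_{i+1,r-1}+\kappa'_{i,r}-\rho_{i,r}.
\]
\end{thm}

The last theorem concerns general forms. In view of Corollary~\ref{B}, it does not follow
from Theorem~\ref{A} by semicontinuity alone.

\begin{thm}\label{D}
Let $\ch\kk=0$, $n\ge4$ and $s=2m$. Let $T$ be the quotient of $Q$ by general forms of
degrees $d_1,\dots,d_N$. Put $\tau=\beta_{2,m+2}(T)$ and
$\sigma=\dim\operatorname{Soc}(T)_{m-1}$.
\begin{enumerate}
\item If $d_j<m$ for all $j$, then $\tau=\sigma=0$.
\item Otherwise $\max d_j=m$ and $\tau=1$. In this case $\sigma=0$ if some $d_j=2$, and
$\sigma=1$ if not.
\end{enumerate}
Hence $T$ is level unless $\max d_j=m$ and $\min d_j\ge3$. The Betti numbers of $T$
satisfy \eqref{shape}, $u_i=v_i=0$ for $i\le1$, and
\[
u_2=-c_1,\quad v_2=\tau,\quad u_3=\tau-c_2,\quad
v_{n-1}=c_{n-1}+\sigma,\quad u_n=\sigma,\quad v_n=c_n .
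\]
For $n=4$ this is the entire Betti table.
\end{thm}

Migliore and Mir\'o-Roig \cite{MM} conjectured that for $n+1$ general forms of equal
degree, consecutive modules of the minimal resolution share no summand. For $n=4$ they
determined the resolution in even degree. Theorem~\ref{D} proves the conjecture for $n=4$
in odd degree $a+1$: the columns $0,1,2,3,4$ of the table are supported in the rows
$\{0\}$, $\{a\}$, $\{2a,m-1\}$, $\{m-1,m\}$, $\{m\}$ respectively, and $2a\le m-1$.
For $n\ge5$ we do not determine the remaining entries in the last two rows for general forms.

\subsection*{Example}
Take five cubes in four variables. This is type III with $m=5$,
$(c_1,\dots,c_4)=(-6,-9,9,6)$ and $(\varepsilon_2,\dots,\varepsilon_5)=(1,4,-4,-1)$.
The minimal resolution of $R$ is
\[
0\to Q(-8)\oplus Q(-9)^6\to Q(-7)^{10}\oplus Q(-8)^{10}\to
Q(-6)^{16}\oplus Q(-7)\to Q(-3)^5\to Q .
\]
For five general cubics, one pair of summands $Q(-7)$ and one pair $Q(-8)$ cancel.

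\subsection*{Method}
We deform $R$ to the ring of functions on a hyperplane section of a centrally symmetric
grid. The grid, and the point count that proves flatness, come from \cite{D1} and
\cite{Dan}, where the deformation parameter is the square among the generators. Here the
parameter is a new variable of degree $2$, and we evaluate the deformed resolution at the
centre of the grid. The resulting differential reverses the parity of the rows of the Betti
table, and its homology can be computed. This gives a second relation between the last two
rows. Theorem~\ref{D} needs in addition a first-order obstruction, which we compute using the
$\mathfrak{sl}_2$-action familiar from \cite{St,Wa}.

\section{Comparison with the Koszul complex}\label{s:koszul}

The two lemmas of this section are essentially known; for the first in positive
characteristic compare \cite{Co,LN}. Let $B=S/(x_1^{d_1},\dots,x_N^{d_N})$. It is Gorenstein
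of socle degree $s$, with $\dim B_r=b_r$ and $R=B/\ell B$.

\begin{lemma}\label{hilb}
The Hilbert series of $R$ is $h(t)$. In particular $\dim_\kk R=b_m$.
\end{lemma}

\begin{proof}
We use a standard embedding (cf.\ \cite{HW}). Split variables $y_1,\dots,y_s$ into blocks of
sizes $a_1,\dots,a_N$, and send $x_j$ to the sum of the $j$th block. This gives a map
$B\to\kk[y]/(y_1^2,\dots,y_s^2)$. It is injective, because it sends the socle generator to
$(\prod a_j!)\,y_1\cdots y_s\neq0$.

Multiplication by $\sum y_i$ from degree $r-1$ to degree $r$ is the inclusion matrix of
$(r-1)$-subsets in $r$-subsets of an $s$-set. By Wilson's theorem \cite{Wi}, for
$r\le\lceil s/2\rceil$ this matrix has a diagonal form over $\mathbb Z$ with all diagonal
entries in $\{1,\dots,r\}$. So $\ell:B_{r-1}\to B_r$ is injective for $r\le\lceil s/2\rceil$.
By duality it is surjective for $r>m$.
\end{proof}

Since all $a_j<s/2$, we have $b_m>b_{m-1}$ by \cite{RRR}, so $R_m\ne0$. The quotient by general
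forms also has Hilbert series $h(t)$. Indeed, $h$ is an upper bound by semicontinuity, and it
is a lower bound because the first $n$ forms are a regular sequence.

Now let $f_1,\dots,f_N\in Q$ be any forms of degrees $d_j$ such that $f_1,\dots,f_n$ is a
regular sequence and $T=Q/(f_1,\dots,f_N)$ has Hilbert series $h(t)$. Let $K$ be their Koszul
complex, with its usual basis $e_J$. Let $\cK_{i,r}$ be the $\kk$-span of the $e_J$ with
$|J|=i$ and $a_J=r$. The augmentation $K\to T$ induces maps
\[
\phi_{i,r}:\cK_{i,r}\to\Tor_i^Q(T,\kk)_{i+r}.
\]

\begin{lemma}\label{koszul}
The module $H_1(K)$ is a shift of the canonical module of $T$, and it vanishes in degrees
$\le s-m$. The map $\phi_{i,r}$ is injective for $r\le s-m-1$ and bijective for $r\le s-m-2$.
The Betti numbers of $T$ satisfy \eqref{shape} and \eqref{euler}, and $u_i=0$ if $s$ is odd.
\end{lemma}

\begin{proof}
The complex $K$ is quasi-isomorphic to multiplication by $f_N$ on the Gorenstein ring
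$Q/(f_1,\dots,f_n)$. So its only homology is $T$ and $H_1$, and $H_1$ is a shift of the
canonical module. By Euler characteristics, $H_1$ has Hilbert series
$\sum_{r>m}(b_{r-1}-b_r)t^r$. As $b_m=b_{m+1}$ for odd $s$, it vanishes in degrees $\le s-m$.

The triangle $H_1[1]\to K\to T$ gives exact sequences
\[
\Tor_{i-1}(H_1,\kk)_{i+r}\to\cK_{i,r}\xrightarrow{\phi_{i,r}}\Tor_i(T,\kk)_{i+r}
\to\Tor_{i-2}(H_1,\kk)_{i+r}.
\]
The first term vanishes if $r+1\le s-m$, and the last if $r+2\le s-m$. The rows beyond $m$
vanish because $T_{>m}=0$. Finally, \eqref{euler} restates
$\sum(-1)^i\beta_{i,j}t^j=(1-t)^nh(t)$.
\end{proof}

In particular, if $s=2m$ then the $f_j$ are minimal generators, of degrees at most $m$. Hence
$u_i=v_i=0$ for $i\le1$.

\section{Proof of Theorem \ref{A} and Corollary \ref{B}}\label{s:main}

Let $s=2m$. By \eqref{standing}, $\ch\kk$ is $0$ or an odd prime larger than every $d_j$.

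\subsection*{The deformation}
Put
\[
g_j(x)=\prod_{k=0}^{a_j}(x-a_j+2k).
\]
Its roots are distinct in $\kk$, and $g_j(0)=0$ exactly when $d_j$ is odd. The roots are
symmetric about $0$, so $g_j$ involves only the powers $x^{d_j-2k}$. Let $\widetilde Q=Q[q]$
with $\deg q=2$. Replacing $x^{d_j-2k}$ by $x_j^{d_j-2k}q^k$ turns $g_j$ into a homogeneous
element $\tilde g_j\in\widetilde Q$. Put
$\widetilde R=\widetilde Q/(\tilde g_1,\dots,\tilde g_N)$.

Then $\widetilde R/(q)=R$. Also $\widetilde R/(q-1)$ is the ring $\kk^X$ of functions on the
set $X$ of points of the grid $\prod_j\{-a_j,-a_j+2,\dots,a_j\}\subseteq\kk^N$ with coordinate
sum zero.

\begin{lemma}\label{flat}
$\widetilde R$ is a free $\kk[q]$-module.
\end{lemma}

\begin{proof}
By Lemma~\ref{hilb} and the graded Nakayama lemma, $\widetilde R$ is generated by $b_m$ elements
over $\kk[q]$. It is graded, so its torsion is killed by a power of $q$, and its rank is
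$\dim\widetilde R/(q-1)=|X|$. The set $X$ contains the $b_m$ distinct points $(a_j-2k_j)_j$
with $0\le k_j\le a_j$ and $\sum k_j=m$. So the rank is at least the number of generators.
\end{proof}

Let $\widetilde F$ be the minimal graded free resolution of $\widetilde R$ over $\widetilde Q$.
By Lemma~\ref{flat}, $\widetilde F/(q)$ is the minimal resolution of $R$, and
$\widetilde F/(q-1)$ is a free resolution of $\kk^X$ over $Q$. Let $\widetilde K$ be the Koszul
complex of the $\tilde g_j$. Choose a graded chain map $\widetilde K\to\widetilde F$ lifting the
identity of $\widetilde R$. Setting all $x_j=0$ and $q=1$ gives a map of complexes of vector spaces
\[
\phi:\cK\to\cF .
\]
Here $\cK=\bigwedge\langle e_1,\dots,e_N\rangle$ with $\partial e_j=g_j(0)$, and
$H(\cF)=\Tor^Q(\kk^X,Q/\mm)$.

Fix a homogeneous basis of $\widetilde F$. Say that a basis element of homological degree $i$
and internal degree $i+r$ lies in \emph{row} $r$. Then $\cF=\bigoplus\cF_{i,r}$ with
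$\dim\cF_{i,r}=\beta_{i,i+r}(R)$. Likewise $\cK=\bigoplus\cK_{i,r}$, with $e_J$ in row $a_J$.
We write $\cF_{\le r}$ and $\cK_{\le r}$ for the sums of the rows $\le r$.

A homogeneous element of $\widetilde Q$ of odd degree specializes to $0$, and the entries of the
differentials have positive degree. Therefore
\begin{equation}\label{parity}
\partial\cF_{i,r}\subseteq\cF_{i-1,r-1}\oplus\cF_{i-1,r-3}\oplus\cdots,\qquad
\phi(\cK_{i,r})\subseteq\cF_{i,r}\oplus\cF_{i,r-2}\oplus\cdots .
\end{equation}
The first inclusion also holds for $\cK$. The component $\cK_{i,r}\to\cF_{i,r}$ of $\phi$ is the
map $\phi_{i,r}$ of Lemma~\ref{koszul} for $T=R$. Thus $\phi$ preserves the parity of the row,
and $\partial$ reverses it.

\subsection*{Isolating the last two rows}
Let $\cK'=\cK_{\le m-1}$, a subcomplex. By Lemma~\ref{koszul} and the triangular form
\eqref{parity}, $\phi$ is injective on $\cK'$, and
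\begin{equation}\label{image}
\phi(\cK')=\cF_{\le m-2}\oplus\bigoplus_i\operatorname{im}\phi_{i,m-1}.
\end{equation}
So $\cC=\cF/\phi(\cK')$ has only two rows, with $\dim\cC_{i,m}=v_i$ and $\dim\cC_{i,m-1}=u_i$.
Its differential consists of maps $\cC_{i,m}\to\cC_{i-1,m-1}$.

For each of our complexes write $H=H^+\oplus H^-$, where $H^+$ comes from the rows congruent to
$m$ modulo $2$, and $H^-$ from the other rows. The map $\cC_{i,m}\to\cC_{i-1,m-1}$ has kernel
$H_i^+(\cC)$ and cokernel $H_{i-1}^-(\cC)$. Hence
\begin{equation}\label{key}
v_i-u_{i-1}=\dim H_i^+(\cC)-\dim H_{i-1}^-(\cC).
\end{equation}
We compute the right side from the long exact sequence of $0\to\cK'\to\cF\to\cC\to0$. Its
connecting map reverses parity. In the rest of this section and in Lemma~\ref{kernel}, $J$
ranges over subsets of $\{2,\dots,N\}$.

\subsection*{Type I}
Since $g_1(0)\ne0$, the origin is not in $X$, and $\cF$ is exact. Hence
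$H_i^\pm(\cC)\cong H_{i-1}^\mp(\cK')$. For $j\ge2$ put
\[
e_j'=e_j-\frac{g_j(0)}{g_1(0)}\,e_1 .
\]
If $g_j(0)\neq0$, then $d_j$ is even, so $a_j-a_1$ is even and nonnegative by the choice of $d_1$.
The algebra automorphism $e_1\mapsto e_1$, $e_j\mapsto e_j'$ therefore preserves parity and every
$\cK_{\le r}$. So $\cK'$ has a basis consisting of the $e_J'$ with $a_J<m$ and the
$e_1\wedge e_J'$ with $a_1+a_J<m$.

We have $\partial e_J'=0$ and $\partial(e_1\wedge e_J')=g_1(0)e_J'$. Thus
\begin{equation}\label{basisI}
\text{the classes of the $e_J'$ with $1\le m-a_J\le a_1$ form a basis of $H(\cK')$.}
\end{equation}
Such a class lies in $H^-$ if $m-a_J$ is odd, and in $H^+$ otherwise. So the right side of
\eqref{key} is $\dim H_{i-1}^-(\cK')-\dim H_{i-2}^+(\cK')=\varepsilon_i$.

\subsection*{Types II and III}
Now $\cK$ has zero differential and only even rows. The origin lies in $X$, and
$(\kk^X)_\mm=\kk$. Each $g_j(x_j)$ is $x_j$ times a unit $\eta_j$ of $Q_\mm$.

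In the Koszul complex of the $g_j(x_j)$ over $Q_\mm$, the element $\sum\eta_j^{-1}e_j$ is a cycle,
because $\sum x_j=0$. The quotient by the ideal that it generates is the Koszul complex of
$g_2(x_2),\dots,g_N(x_N)$, which is a minimal resolution of $\kk$. The quotient map lifts the
identity of $\kk$. Lifts from a free complex to a resolution are unique up to homotopy.
It follows that
\begin{equation}\label{onto}
\cK\to H(\cF)\text{ is surjective with kernel }\zeta\wedge\cK,\qquad
\text{where }\zeta=\sum_j\eta_j(0)^{-1}e_j .
\end{equation}
In particular $H(\cF)$ comes from even rows.

Since $a_1$ is the largest $a_j$, the automorphism $e_1\mapsto\zeta$, $e_j\mapsto e_j$ $(j\ge2)$
preserves every $\cK_{\le r}$. So $\cK'$ has a basis consisting of the $e_J$ with $a_J<m$ and
the $\zeta\wedge e_J$ with $a_1+a_J<m$. Consider the exact sequence
\[
0\to\coker\bigl(\cK'_i\to H_i(\cF)\bigr)\to H_i(\cC)\to
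\ker\bigl(\cK'_{i-1}\to H_{i-1}(\cF)\bigr)\to0 .
\]
The left term has dimension $\nu_i(\mathbb Z_{\le0})$ and is the even-row part of $H_i(\cC)$. The
right term has dimension $\nu_{i-2}(\mathbb Z_{>a_1})$ and is isomorphic to the odd-row part.
The even-row part is $H^+$ in type II and $H^-$ in type III. In both cases the right side of
\eqref{key} is $\varepsilon_i$.

\medskip
Combining $v_i-u_{i-1}=\varepsilon_i$ with \eqref{euler} gives
$u_{i-1}=c_i-\varepsilon_i+u_{i+1}$. Since $u_i=0$ for large $i$, Theorem~\ref{A} follows.\qed

\begin{proof}[Proof of Corollary \ref{B}]
The socle in degree $r$ has dimension $\beta_{n,n+r}$. We have $\kappa_{n,r}=0$ for $r\le m$,
since $s-a_j>m$ for all $j$. So the socle lies in degrees $m-1$ and $m$. As $v_{n+1}=0$, its
dimension in degree $m-1$ is $u_n=-\varepsilon_{n+1}$.

If $J$ omits from $\{2,\dots,N\}$ no element, one element $j$, or two elements $j,k$, then
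$m-a_J$ is respectively
\[
a_1-m<0,\qquad a_1+a_j-m<a_1,\qquad a_1+a_j+a_k-m .
\]
Substituting in the definition of $\varepsilon_{n+1}$ gives the result.
\end{proof}

In the same way, $u_1=0$ gives $v_2=\varepsilon_2$, that is,
\begin{equation}\label{v2}
\beta_{2,m+2}(R)=\begin{cases}
\#\{j\ge2:a_1+a_j\ge m,\ m-a_j\text{ odd}\}&\text{in type I},\\
\#\{(j,k):2\le j<k,\ a_j+a_k\ge m\}&\text{in type II},\\
1&\text{in type III}.
\end{cases}
\end{equation}

\section{Proof of Theorem \ref{C}}

First let $s=2m$, and keep the notation of Section~\ref{s:main}. In type I, let $\bar e_j$ be
the component of $e'_j$ in row $a_j$. It is $e_j-e_1$ if $d_j=d_1$, and $e_j$ otherwise. In
types II and III, let $\bar\zeta$ be the component of $\zeta$ in row $a_1$. It is a nonzero
multiple of $\sum_{d_j=d_1}e_j$.

\begin{lemma}\label{kernel}
The kernel of $\bigoplus_i\phi_{i,m}$ has basis $\{\bar e_J:a_J=m\}$ in type I, and
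$\{\bar\zeta\wedge e_J:a_1+a_J=m\}$ in types II and III.
\end{lemma}

\begin{proof}
Boundaries in $\cF$ lie in $\cF_{\le m-1}$. So if $w\in\cK_{\le m}$ and $\phi(w)$ is a boundary,
the row-$m$ component of $w$ lies in the kernel. This applies to $e'_J$ in type I, and by
\eqref{onto} to $\zeta\wedge e_J$ in types II and III. Hence the listed elements, which are
independent, lie in the kernel.

Conversely, let $w$ lie in the kernel. By \eqref{parity}, $\phi(w)\in\cF_{\le m-2}$. By
\eqref{image}, $\phi(w)=\phi(w')$ for some $w'\in\cK'$.

In type I, after subtracting listed elements we may assume
$w=\sum\alpha_J\,e_1\wedge e_J'$, summed over $a_1+a_J=m$. (Note that
$e_1\wedge e_J'=e_1\wedge\bar e_J$.) Both $\partial w$ and $\partial w'$ lie in $\cK'$, where
$\phi$ is injective. So $g_1(0)\sum\alpha_Je'_J=\partial w'$ is a boundary in $\cK'$. By
\eqref{basisI}, all $\alpha_J=0$.

In types II and III we may similarly assume $w=\sum\alpha_Je_J$, summed over $a_J=m$. By
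\eqref{onto}, $w-w'\in\zeta\wedge\cK$. In the basis $\{e_J,\zeta\wedge e_J\}$ of $\cK$, the element
$w'$ involves no $e_J$ with $a_J=m$. So all $\alpha_J=0$.
\end{proof}

Now let $s$ be arbitrary. By the long exact sequence of $0\to A(-d_l)\to P\to R\to0$, it suffices
to show that $\Tor_i(P,\kk)_{i+r}\to\Tor_i(R,\kk)_{i+r}$ has rank $\rho_{i,r}$. This map is the
restriction of $\phi_{i,r}$ to $\bigwedge W$, where $W=\langle e_j:j\ne l\rangle$. By
Lemma~\ref{koszul} it is injective if $2r<s$, and zero if $2r>s$.

If $2r=s$, our numbering convention gives the following bases of $W$:
\[
\begin{array}{c|c|c}
&l=1&l\ne1\\ \hline
\text{type I}&\bar e_j\ (j\ne1)&e_1,\ \bar e_j\ (j\ne1,l)\\
\text{types II, III}&e_j\ (j\ne1)&\bar\zeta,\ e_j\ (j\ne1,l)
\end{array}
\]
Indeed, in type I the case $l=1$ occurs only when no other exponent equals $d_1$. In types II and
III the case $l\ne1$ occurs only when $d_l<d_1$. By Lemma~\ref{kernel}, the rank is the number of
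wedge monomials in this basis, of homological degree $i$ and row $m$, that contain $e_1$ (type I)
or do not contain $\bar\zeta$ (types II, III). This number is $\rho_{i,m}$.\qed

\section{General forms: proof of Theorem \ref{D}}

In this section $\ch\kk=0$, $N\ge5$ and $s=2m$. The index $1$ no longer plays a special role.
Let $M$ be the cokernel of the Koszul map
$\bigwedge^3Q_1\otimes Q(-1)\to\bigwedge^2Q_1\otimes Q$, graded so that it is generated in degree
$0$. For any forms $f=(f_1,\dots,f_N)$ of degrees $d_j$, with $T=Q/(f)$, put
\[
\tau(f)=\dim(M\otimes_QT)_m=\dim\coker\Bigl({\textstyle\bigwedge^3}Q_1\otimes T_{m-1}\to
{\textstyle\bigwedge^2}Q_1\otimes T_m\Bigr).
\]
This is upper semicontinuous in $f$. It equals $\beta_{2,m+2}(T)$ whenever $T_{m+1}=0$.

\begin{prop}\label{balanced}
Suppose that all $a_j\ge2$, and that $a_i+a_j<m$ for all $i\ne j$. Then $\tau(f)=0$ for general $f$.
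\end{prop}

\begin{proof}
Suppose not. Then $\tau(f)\ge1$ for every $f$. By \eqref{v2}, $\tau(f)=1$ for $f=(x_j^{d_j})_j$.

Let $\g=\mathfrak{sl}_2$ with its standard basis $E,H,F$, and let $V_a$ be the irreducible module
of highest weight $a$. Identify $B$ with $\bigotimes_jV_{a_j}$ so that $x_j$ acts as $E_j$. Here
$\xi_j$ denotes $\xi\in\g$ acting on the $j$th factor. Then $\ell$ acts as $E$, and $B_m$ is the
zero weight space. Let $\pi:B\to B^\g$ be the equivariant projection. It satisfies $\pi\xi=0$ for
all $\xi\in\g$.

Let $\theta_1,\dots,\theta_N$ be the basis of $S_1^*$ dual to the $x_j$. On
$\bigwedge S_1^*\otimes B$, let $\theta_j$ act by exterior multiplication, and put
$D_\xi=\sum_j\theta_j\xi_j$. Then $D_\xi^2=0$ and $[\xi,D_{\xi'}]=D_{[\xi,\xi']}$.

\smallskip
\emph{Step 1: a family of deformations.}
Fix $k\ge1$, and let $Y=F_1^kE_2^kE_3$. For $t\in\kk$, the operator $E_1+tY$ has degree one. It is
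linear over $B'=\kk[x_2,\dots,x_N]/(x_2^{d_2},\dots,x_N^{d_N})$, and it is congruent to $E_1$ modulo
$(x_2,\dots,x_N)$. Let $B_t$ be the $S$-module obtained from $B$ by letting $x_1$ act as $E_1+tY$.
By Nakayama's lemma it is generated by $1$.

The characteristic polynomial $\chi_t$ of $E_1+tY$ over $B'$ is monic and homogeneous of degree
$d_1$. By Cayley--Hamilton and a dimension count, $B_t\cong B'[x_1]/(\chi_t)$. So $B_t$ is a
complete intersection of degrees $d_1,\dots,d_N$, and $B_t/\ell B_t=Q/(f^t)$ for a tuple $f^t$ of
forms of these degrees.

Gorenstein duality identifies the dual of $(B_t/\ell B_t)_r$ with $(0:_{B_t}\ell)_{2m-r}$.
Transposing the map that defines $\tau$, we see that $\tau(f^t)$ is the dimension of the space of
$\omega\in\bigwedge^2Q_1^*\otimes B_m\subseteq\bigwedge^2S_1^*\otimes B_m$ with
\begin{equation}\label{system}
(E+tY)\omega=0,\qquad(D_E+t\theta_1Y)\omega=0 .
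\end{equation}
At $t=0$ this space is a line. Fix a generator $\omega=\sum_{i<j}\theta_i\theta_j\omega_{ij}$. It
has weight zero and is killed by $E$, so it is $\g$-invariant. From $D_E\omega=0$ we then get
$D_\xi\omega=0$ for all $\xi\in\g$.

The linear system \eqref{system} has a nonzero solution for every $t\in\kk$. So it has a solution
over $\kk[t]$ with nonzero constant term, and we may take that term to be $\omega$. The
coefficient $\omega'$ of $t$ satisfies
\begin{equation}\label{first}
E\omega'=-Y\omega,\qquad D_E\omega'=-\theta_1Y\omega .
\end{equation}
The same $\omega$ serves for every $k$ and every labelling of the indices. So all conclusions
below remain valid after permuting the indices.

\smallskip
\emph{Step 2: the obstruction.}
We have $[E,D_FD_H]=D_H^2-2D_FD_E=-2D_FD_E$. Apply this to $\omega'$, then apply $\pi$ and use
\eqref{first}. The result is
\[
\pi\bigl(D_F(D_H-2\theta_1)Y\omega\bigr)=0 .
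\]
Since $D_H\omega=0$, we have $(D_H-2\theta_1)Y\omega=2\lambda Y\omega$, where
$\lambda=-(k+1)\theta_1+k\theta_2+\theta_3$. Since $D_F\omega=0$, we have
\[
D_FY\omega=\theta_2[F_2,Y]\omega+\theta_3[F_3,Y]\omega .
\]
Moreover $[F_3,Y]=-F_1^kE_2^kH_3$, and
$\pi([F_2,Y]\omega+[F_3,Y]\omega)=\pi(FY\omega)=0$. Therefore
\[
\lambda\wedge(\theta_2-\theta_3)\wedge\pi(F_1^kE_2^kH_3\,\omega)=0 .
\]
The coefficient of $\theta_1\theta_2\theta_4\theta_5$ gives $\pi(F_1^kE_2^kH_3\,\omega_{45})=0$.

Decompose $V_{a_4}\otimes V_{a_5}=\bigoplus V_c$, where $|a_4-a_5|\le c\le a_4+a_5$. Suppose that
$\omega_{45}$ has a nonzero component $w$ for the summand $V_c$. The projection to this summand
commutes with $\g$, with $\pi$, and with all operators on the other factors. So $w$ is invariant, and
\begin{equation}\label{obstruction}
\pi(F_1^kE_2^kH_3\,w)=0\qquad\text{for all }k\ge1 .
\end{equation}
In Steps 3 to 5 we show that this forces $N=5$ and $c=0$. Put $L=[N]\setminus\{4,5\}$ and
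$\mu=(a_L+c)/2$.

\smallskip
\emph{Step 3: a commutation relation.}
Let $C=E_1F_3+F_1E_3+\frac12H_1H_3$, an invariant operator. Let $\Pi_b$ be the projection of
$V_{a_1}\otimes V_{a_2}$ onto its summand $V_b$. We claim that $[\Pi_b,C]w=0$.

Recall that $\operatorname{End}(V_a)=\bigoplus_{k=0}^aW_k$, where $W_k\cong V_{2k}$ has extreme weight
vectors $E^k$ and $F^k$. Being invariant, $\Pi_b$ lies in $\bigoplus_k(W_k\otimes W_k)^\g$. Hence
\[
[\Pi_b,C]\in\bigoplus_{k=1}^{\min(a_1,a_2)}(W_k\otimes W_k\otimes W_1)^\g .
\]
Each summand is a line. It is spanned by the invariant component $O_k$ of
$F^k\otimes E^k\otimes H$. Indeed, $O_k\neq0$ because the invariant functional
$U\otimes U'\otimes\xi\mapsto\langle\xi\cdot U,U'\rangle$ is nonzero on this tensor, where
$\langle\,,\rangle$ is the invariant pairing on $V_{2k}$. Since $w$ is invariant, the map
$O\mapsto Ow$ is equivariant. So $O_kw=\pi(F_1^kE_2^kH_3w)=0$ by \eqref{obstruction}. This proves the
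claim. It follows that
\begin{equation}\label{raise}
\Pi_{b+2}\,C\,\Pi_bw=0 .
\end{equation}

\smallskip
\emph{Step 4: $w$ lies in a single summand for each pair in $L$.}
Suppose $\Pi_bw\ne0$. This is an invariant in
$V_b\otimes V_c\otimes\bigotimes_{j\in L\setminus\{1,2\}}V_{a_j}$, so $b\le2\mu-a_1-a_2$. Also
$b\le a_1+a_2$. We claim that one of these two inequalities is an equality.

Assume $b<a_1+a_2$, and let $v$ be a highest weight vector of $V_b\subset V_{a_1}\otimes V_{a_2}$. Then
$E_1v\ne0$, since otherwise $E_2v=0$ as well and $b=a_1+a_2$. So $E_1v$ is a highest weight vector of
$V_{b+2}$. The equivariant map $\g\otimes V_b\to V_{b+2}$, $\xi\otimes v'\mapsto\Pi_{b+2}\xi_1v'$, is
therefore nonzero.

Realize $V_b$ and $V_{b+2}$ as binary forms in a vector variable $z$, and $V_{a_j}$ as binary forms
in $z_j$. By uniqueness, the map just considered is multiplication of forms, under an identification
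$\g\cong V_2$. Thus $\Pi_{b+2}C$ acts on $V_b\otimes V_{a_3}$ as a nonzero invariant element of
$V_2\otimes\g$, with $V_2$ multiplying in $z$ and $\g$ acting on $z_3$. Up to a scalar, the only such
operator is $\det(z,z_3)\,(z\cdot\partial_{z_3})$.

By \eqref{raise}, the polynomial $\Pi_bw$ is killed by $z\cdot\partial_{z_3}$. As it has degree $a_3$ in
$z_3$, it is divisible by $\det(z,z_3)^{a_3}$. The same holds with $3$ replaced by any
$j\in L\setminus\{1,2\}$. Dividing by all these coprime factors leaves a nonzero invariant in
$V_{b'}\otimes V_c$, where $b'=b-a_{L\setminus\{1,2\}}$. So $b'=c$, that is, $b=2\mu-a_1-a_2$. This
proves the claim.

Consequently, for all $i\ne j$ in $L$, the tensor $w$ lies in the summand of $V_{a_i}\otimes V_{a_j}$ of
highest weight $\min(a_i+a_j,\ 2\mu-a_i-a_j)$.

\smallskip
\emph{Step 5: Casimir eigenvalues.}
Let $\Gamma_J$ be the Casimir operator for the diagonal action on the factors in $J$, normalized to
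have eigenvalue $\gamma(b)=b(b+2)$ on $V_b$. Then
\[
\Gamma_L=\sum_{\{i,j\}\subseteq L}\Gamma_{\{i,j\}}-(|L|-2)\sum_{i\in L}\Gamma_{\{i\}} .
\]
Evaluate this on the product of the highest weight vectors, where $\Gamma_L$ is $\gamma(a_L)$, and on
$w$, where $\Gamma_L$ is $\gamma(c)$. Subtract the two identities of eigenvalues, and use
$\gamma(x)-\gamma(2\mu-x)=4(\mu+1)(x-\mu)$. We get
\begin{equation}\label{casimir}
a_L-\mu=\sum_{\{i,j\}\subseteq L}\max(a_i+a_j-\mu,\,0).
\end{equation}
The left side is positive, because $c\le a_4+a_5<m<a_L$. Also $c\ge a_4-a_5$ gives
$\mu\ge m-a_5>a_i$ for all $i\in L$.

Consider the pairs in $L$ with $a_i+a_j>\mu$. There is at least one. No two are disjoint, since
$a_L\le2\mu$. So they form a star or a triangle.

For a star with centre $i$ and set of leaves $L'$, equation \eqref{casimir} reads
\[
(|L'|-1)(a_i-\mu)=a_{L\setminus(L'\cup\{i\})}.
\]
As $a_i<\mu$, both sides vanish. Then $|L|=2$, contrary to $N\ge5$.

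For a triangle with vertex set $L'$, equation \eqref{casimir} reads $2a_{L'}=2a_L+c$. So $L=L'$ and
$c=0$, as asserted.

\smallskip
\emph{Step 6: conclusion.}
We now know that $N=5$, and that each $\omega_{ij}$ is invariant under $\g$ acting on the factors $i$
and $j$ alone. Relabel so that $\omega_{45}\ne0$. Then $\omega_{45}=\psi\otimes\psi'$, with nonzero
invariants $\psi\in V_{a_1}\otimes V_{a_2}\otimes V_{a_3}$ and $\psi'\in V_{a_4}\otimes V_{a_5}$. The
equation $D_E\omega=0$ contains
\[
E_3\omega_{45}-E_4\omega_{35}+E_5\omega_{34}=0 .
\]
Apply $E_3E_5^{a_5}$. This kills the last two terms, because $E_3\omega_{35}=-E_5\omega_{35}$ and
$E_5^{a_5+1}=0$. Thus $E_3^2\psi\otimes E_5^{a_5}\psi'=0$.

But a nonzero invariant in a module $W\otimes V_a$ defines a surjection $W^*\to V_a$, so no nonzero
operator on the factor $V_a$ kills it. We have $E_5^{a_5}\neq0$, and $E_3^2\ne0$ since $a_3\ge2$.
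This is a contradiction.
\end{proof}

\begin{prop}\label{all}
If $1\le a_j\le m-2$ for all $j$, then $\tau(f)=0$ for general $f$.
\end{prop}

\begin{proof}
We use induction on $m$. It suffices to find one $f$ with $\tau(f)=0$. If some $a_j=1$, then powers
of linear forms will do, by the type I case of \eqref{v2}. So let all $a_j\ge2$. By
Proposition~\ref{balanced} we may assume $a_1+a_2\ge m$. Then $a_3+\dots+a_N\le m$. This sum has at
least three terms, so $a_j\le m-4$ and $a_j+a_k\le m-2$ for distinct $j,k\ge3$.

Hence $(a_1-1,a_2-1,a_3,\dots,a_N)$ satisfies the hypothesis with $m-1$ in place of $m$. Take general
forms $f'=(f'_1,f'_2,f_3,\dots,f_N)$ of the corresponding degrees, and a general linear form $y$. Put
$f=(yf_1',yf_2',f_3,\dots,f_N)$. There is an exact sequence
\[
\bigl(Q/(f')\bigr)(-1)\xrightarrow{\,y\,}Q/(f)\to T''\to0,\qquad T''=Q/(y,f_3,\dots,f_N).
\]
The ring $T''$ is an Artinian complete intersection of socle degree at most $m$, and its Koszul
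relations have degree at most $m$. So $\dim(M\otimes T'')_m=\beta_{2,m+2}(T'')=0$. By induction,
$(M\otimes Q/(f'))_{m-1}=0$. Tensoring the sequence with $M$ gives $\tau(f)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
(1) Proposition~\ref{all} gives $\tau=0$. So the syzygies of $f$ are generated in degrees $\le m+1$,
and the same holds for their quotient $H_1(K)$. By Lemma~\ref{koszul}, $H_1(K)$ vanishes in degrees
$\le m$ and is a shift of the canonical module. The canonical module is therefore generated in one
degree, and $\sigma=0$.

(2) By \eqref{standing} all $d_j\le m$, so we may assume $d_N=m$. Let $\mathfrak a=(f_1,\dots,f_n)$ and
$G=\mathfrak a:f_N$. The ring $Q/\mathfrak a$ has socle degree $m+1$, so $Q/G$ is Gorenstein of socle
degree $1$. Hence $G$ is minimally generated by $n-1$ linear forms and one quadric.

Since $n\ge4$, we have $a_i+a_j\le m-1$ for $i<j\le n$. So $\Tor_1(Q/\mathfrak a,\kk)$ and
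$\Tor_2(Q/\mathfrak a,\kk)$ vanish in degree $m+2$. The sequence
$0\to(Q/G)(-m)\to Q/\mathfrak a\to T\to0$ now gives $\tau=\beta_{1,2}(Q/G)=1$.

If all $d_j\ge3$, then $\mathfrak a\subseteq\mm^3\subseteq\mm G$. The module $G/\mathfrak a$, a shift of
the canonical module of $T$, then has $n-1$ minimal generators in degree $1$ and one in degree $2$. So
$\sigma=1$. If some $d_j=2$, then $\sigma=0$ by Corollary~\ref{B} and semicontinuity; this case is due
to Dannetun \cite{Dan}.

As in the proof of Corollary~\ref{B}, $T$ has no socle below degree $m-1$, and $u_n=\sigma$. The
remaining formulas follow from \eqref{euler}, using $v_1=0$, $v_2=\tau$ and $u_{n+1}=0$.
\end{proof}

\end{document}
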